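\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bz}{\pmb{z}}
\newcommand{\bw}{\pmb{w}}
\newcommand{\be}{\pmb{e}}

\title{\bf On the order of inhomogeneous approximation\\ by primitive lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

In \cite{e} Erd\H{o}s gave upper and lower bounds for the size of a square free of primitive integer points. From the upper bound Chalk and Erd\H{o}s \cite{ce} derived the following statement.

\begin{known}
There is an absolute constant $C$ such that for every irrational $\alpha$ and every real $\eta$ infinitely many coprime pairs $(q,r)$, $q\ge1$, satisfy
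$$
q\,|q\alpha-\eta-r|\le C\left(\frac{\log q}{\log\log q}\right)^2 .
$$
\end{known}

Laurent and Nogueira \cite{ln} asked whether a constant suffices on the right-hand side. Jitomirskaya and Liu \cite{jl} showed that it does not.

\begin{known}
For every $C$ there are an irrational $\alpha$ and a real $\eta$ such that $q\,|q\alpha-\eta-r|>C$ for all but finitely many coprime pairs $(q,r)$, $q\ge1$.
\end{known}

The best lower bound known to us is due to Moshchevitin \cite{m}.

\begin{known}
There are uncountably many pairs $(\alpha,\eta)$, with $\alpha$ irrational, such that for some $c>0$ and all coprime $(q,r)$ with $q>100$
$$
q\,|q\alpha-\eta-r|>c\,\frac{\sqrt{\log q}}{\log\log q}.
$$
\end{known}

Here we replace the function in Theorem C by its square
$$
\Phi(q)=\frac{\log q}{(\log\log q)^2}.
$$
For every $\alpha$ from an explicit class, which contains $[0;2^2,2^4,2^8,\dots]$, we find a set of numbers $\eta$ of Hausdorff dimension $1$ with
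\begin{equation}\label{main}
\inf_{q>100,\ \gcd(q,r)=1}\ \frac{q\,|q\alpha-\eta-r|}{\Phi(q)}>0 .
\end{equation}
The function $\Phi$ in this result is best possible in two senses. First, there are $\alpha$ in the class for which Theorem A holds with $C\Phi(q)$ on the right-hand side for \emph{every} $\eta$. So for these $\alpha$ the exact order in the problem of Chalk and Erd\H{o}s is $\Phi$. Second, for \emph{every} irrational $\alpha$, replacing $\Phi$ in (\ref{main}) by a function of faster growth leaves a set of $\eta$ of dimension at most $1/2$. We do not prove the upper bound $C\Phi(q)$ for all pairs $(\alpha,\eta)$. We obtain it only under an unproved hypothesis on consecutive integers (Remark \ref{cond}).

Sections 2, 3 and 4 contain the construction of $\eta$. In Section 5 we state the results precisely (Theorems 1--4) and prove the lower bound. Sections 6--9 are devoted to the upper bounds. The letter $p$ always denotes a prime.

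\section{Prime numbers and residue classes.}

This section uses Erd\H{o}s' construction \cite{e} in the form given to it in \cite{m}. Both the hyperbolic cross and the alternation of two residue classes come from \cite{m}. There the cross at step $k$ has size about $k/2$. We let it be as large as the partial quotients permit.

For an integer $n\ge2$ let
$$
\Omega_n=\{(i,j)\in\Z^2:\ \max(1,|i|)\cdot\max(1,|j|)\le n\}.
$$
List the points of $\Z^2$ so that $\max(1,|i|)\max(1,|j|)$ does not decrease, and attach to them the primes in increasing order. Let $p_{i,j}$ be the prime attached to $(i,j)$ and let $P_n=\prod_{(i,j)\in\Omega_n}p_{i,j}$. Since $|\Omega_n|\ll n\log n$, Chebyshev's estimates give
\begin{equation}\label{P}
\log P_n\le C_0\,n(\log n)^2
\end{equation}
with an absolute constant $C_0\ge1$.

Suppose that integers $n_k\ge2$, $k\ge k_0$, are given. Let $R_k$ be the set of integers $X$ such that for all $(i,j)\in\Omega_{n_k}$
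$$
p_{i,j}\mid X+i\quad\text{if $k$ is even},\qquad\qquad p_{i,j}\mid X+j\quad\text{if $k$ is odd}.
$$
It is a residue class modulo $P_{n_k}$. If $Y\in R_{k-1}$ and $X\in R_k$, then
\begin{equation}\label{cross}
\gcd(Y+i,X+j)>1\quad\text{for all }(i,j)\in\Omega_{\min(n_{k-1},n_k)} .
\end{equation}
Indeed, both numbers are divisible by $p_{i,j}$ for odd $k$ and by $p_{j,i}$ for even $k$.

\section{Continued fractions and coordinates.}

Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, with convergents $u_k/v_k$. Put $\be_k=(v_k,u_k)$ and $\theta_k=v_k\alpha-u_k$, so that
\begin{equation}\label{theta}
\frac1{2v_{k+1}}<|\theta_k|<\frac1{v_{k+1}} .
\end{equation}
For $\bz=(q,r)$ we consider the linear forms $q(\bz)=q$, $\theta(\bz)=q\alpha-r$ and
\begin{equation}\label{x}
x_k(\bz)=u_kq-v_kr=v_k\theta(\bz)-\theta_k\,q(\bz).
\end{equation}
The map $\bz\mapsto(x_{k-1}(\bz),x_k(\bz))$ is an automorphism of $\Z^2$. In particular, $\gcd(q,r)=\gcd(x_{k-1}(\bz),x_k(\bz))$. We say that $p$ divides $\bz$ if $\bz\in p\Z^2$.

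For real $\eta$ write $\delta=q\alpha-\eta-r$. By (\ref{x}),
\begin{equation}\label{xi}
\xi_k:=x_k(\bz)-\eta v_k=v_k\delta-\theta_kq .
\end{equation}
Put $X_k=X_k(\eta)=\lfloor\eta v_k\rfloor$ and let $\bz_k=\bz_k(\eta)$ be the integer point with
$$
x_{k-1}(\bz_k)=X_{k-1},\qquad x_k(\bz_k)=X_k .
$$
For this point $\xi_{k-1},\xi_k\in(-1,0]$. Solving (\ref{xi}) for $q$ and $\delta$ gives $|q|=|v_{k-1}\xi_k-v_k\xi_{k-1}|$ and $|\delta|=|\theta_{k-1}\xi_k-\theta_k\xi_{k-1}|$. Hence
\begin{equation}\label{zk}
|q(\bz_k)|=|v_{k-1}X_k-v_kX_{k-1}|\le v_k,\qquad |\theta(\bz_k)-\eta|\le\frac2{v_k}.
\end{equation}

\section{The choice of $\eta$.}

Define
$$
F_k=\bigcup_{X\in R_k}\left[\frac{X+1/4}{v_k},\frac{X+3/4}{v_k}\right],\qquad F=\bigcap_{k\ge k_0}F_k .
$$
Keeping the numbers $\eta v_k$ away from the integers is a classical device in inhomogeneous approximation (see, for example, \cite{bhkv,bklr}). We also prescribe the residues of their integer parts. As a result we need no congruence conditions on the partial quotients, in contrast to \cite{jl,m}.

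\begin{lemma}\label{lower}
Let $\eta\in F$. Then $\delta\ne0$ for every integer point $(q,r)$. If $(q,r)$ is primitive, $q\ge1$, and $k>k_0$ satisfies
\begin{equation}\label{k}
v_{k-1}v_k\le q/|\delta|<v_kv_{k+1},
\end{equation}
then
$$
q|\delta|\ge\frac{\min(n_{k-1},n_k)}{64}\qquad\text{and}\qquad q|\delta|\ge\frac q{8v_k}.
$$
\end{lemma}

\begin{proof}
Let $\bz=(q,r)$. For every $l\ge k_0$ we have $X_l\in R_l$ and
\begin{equation}\label{quarter}
|\xi_l|\ge\tfrac14\max(1,|x_l(\bz)-X_l|).
\end{equation}
If $\delta=0$, then $\xi_l\to0$ by (\ref{xi}), which is impossible. From (\ref{theta}), (\ref{xi}) and (\ref{k}) we get
$$
|\xi_{k-1}|\le v_{k-1}|\delta|+\frac q{v_k}\le\frac{2q}{v_k},\qquad
|\xi_k|\le v_k|\delta|+\frac q{v_{k+1}}\le2v_k|\delta| .
$$
As $|\xi_k|\ge1/4$, the second inequality of the lemma follows. Since $\bz$ is primitive, (\ref{cross}) shows that $(x_{k-1}(\bz)-X_{k-1},\,x_k(\bz)-X_k)$ lies outside $\Omega_{\min(n_{k-1},n_k)}$. So by (\ref{quarter})
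$$
\min(n_{k-1},n_k)<16|\xi_{k-1}\xi_k|\le64\,q|\delta| ,
$$
which is the first inequality.
\end{proof}

\section{The main results.}

Put
$$
\mu(\alpha,\eta)=\liminf_{q\to\infty,\ \gcd(q,r)=1}\frac{q\,|q\alpha-\eta-r|}{\Phi(q)} ,
$$
and let $\dim$ denote Hausdorff dimension.

\begin{theorem}\label{t1}
Suppose that for some $\Gamma\ge\gamma>0$ and all large $k$
\begin{equation}\label{class}
v_k^{\gamma}\le a_{k+1}\le v_k^{\Gamma}.
\end{equation}
Then there is a set of Hausdorff dimension $1$ consisting of numbers $\eta$ with the following property. For some $c=c(\alpha,\eta)>0$, all coprime $(q,r)$ with $q>100$ satisfy
$$
q\,|q\alpha-\eta-r|>c\,\frac{\log q}{(\log\log q)^2}.
$$
\end{theorem}

\begin{theorem}\label{t2}
Let $a_1,a_2,\dots$ be independent random integers, with $a_k$ uniformly distributed in $[2^{2^k},\,2\cdot2^{2^k})$. Then $\alpha=[0;a_1,a_2,\dots]$ satisfies {\rm(\ref{class})}, and with probability $1$
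$$
0<\sup_{\eta\in\mathbb R}\mu(\alpha,\eta)\le6\cdot10^6 .
$$
\end{theorem}

\begin{theorem}\label{t3}
For every irrational $\alpha$ and every $K\ge2$
$$
\dim\{\eta:\ \mu(\alpha,\eta)>K\}\le\frac12+O\left(\frac1{\log K}\right)
$$
with an absolute implied constant. In particular, $\dim\{\eta:\mu(\alpha,\eta)=\infty\}\le1/2$.
\end{theorem}

\begin{theorem}\label{t4}
There is an absolute constant $C$ with the following property. If $a_{k+1}\ge\log v_k$ for infinitely many $k$, then for every real $\eta$ there are coprime $(q,r)$ with arbitrarily large $q$ and
$$
q\,|q\alpha-\eta-r|\le C\,\frac{\log q\,\log\log\log q}{\log\log q}.
$$
\end{theorem}

\begin{remark}
By Theorem \ref{t2}, the function $\Phi$ in Theorem \ref{t1} cannot be replaced by a function of faster growth, even if one asks for a single $\eta$. By Theorem \ref{t3}, no other choice of $\alpha$ gives a faster rate on a set of full dimension. By Theorem \ref{t4}, the exponent $1$ of $\log q$ is exact for each individual $\alpha$ in Theorem \ref{t1}.
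\end{remark}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $\ve>0$ with $(1-2\ve)(1+\gamma)>1$. Let $k_0$ be large and put
$$
n_k=\lfloor\ve\,\Phi(v_k)/C_0\rfloor,\qquad k\ge k_0 .
$$
Then $P_{n_k}\le v_k^{\ve}$ by (\ref{P}). By (\ref{class}),
\begin{equation}\label{growth}
v_{k-1}^{1+\gamma}\le v_k\le v_{k-1}^{2+\Gamma},\qquad k>k_0 .
\end{equation}

Let $\eta\in F$ and let $(q,r)$ be primitive with $q$ large. We show that $q|\delta|\gg\Phi(q)$. We may assume that $|\delta|\le1$, and then (\ref{k}) holds with some $k>k_0$. If $q>v_k^2$, Lemma \ref{lower} gives $q|\delta|\ge\sqrt q/8$. If $q\le v_k^2$, then $\min(n_{k-1},n_k)\gg\Phi(q)$ by (\ref{growth}), and Lemma \ref{lower} applies again. As $\delta$ never vanishes, the finitely many remaining values of $q$ affect only the constant $c$.

It remains to estimate $\dim F$. We use the following standard fact \cite[Example 4.6]{f}. Suppose that in a Cantor construction each interval of level $k-1$ contains at least $m_k\ge2$ intervals of level $k$, separated by gaps of length at least $g_k$, where $g_k$ decreases strictly. Then the limit set has dimension at least
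$$
\liminf_{k\to\infty}\frac{\log\prod_{l<k}m_l}{-\log(m_kg_k)} .
$$
An interval of $F_{k-1}$ contains at least $v_k/(2v_{k-1}P_{n_k})-2$ intervals of $F_k$. So for large $k_0$ we may take
$$
m_k=\left\lceil v_k^{1-2\ve}/v_{k-1}\right\rceil,\qquad g_k=1/(2v_k),\qquad k>k_0.
$$
By (\ref{growth}),
$$
\log\prod_{k_0<l<k}m_l\ge\Bigl(1-2\ve\,\frac{1+\gamma}{\gamma}\Bigr)\log v_{k-1}-O(1),
$$
$$
-\log(m_kg_k)\le\bigl(1+2\ve(2+\Gamma)\bigr)\log v_{k-1}+O(1).
$$
Thus $\dim F\ge1-O_{\gamma,\Gamma}(\ve)$. Letting $\ve\to0$ completes the proof.
\end{proof}

\section{Boxes without primitive points.}

By a $(Q,D)$-box of level $k$ we mean a set $\{\bz\in\mathbb R^2: q(\bz)\in I,\ \theta(\bz)\in I'\}$, where $I$ and $I'$ are intervals of lengths $Qv_k$ and $D/v_k$. Its area is $QD$. As in \cite{e}, we treat small and large primes separately.

\begin{lemma}\label{box}
There is an absolute constant $C_1$ such that the following holds. Let $y\ge100$, $\min(Q,D)\ge C_1\log\log y$ and $QD\ge C_1y/\log y$. Then a $(Q,D)$-box contains at most $2QD$ integer points, and at least $QD/2$ of them are divisible by no prime $p\le y$.
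\end{lemma}

\begin{proof}
The integer translates of the parallelogram $\{a\be_{k-1}+b\be_k:|a|,|b|\le1/2\}$ tile the plane. On this parallelogram $|q|\le v_k$ and $|\theta|\le1/v_k$. Comparing areas, we see that the number of integer points in the box lies between $(Q-2)(D-2)$ and $(Q+2)(D+2)$. The upper bound holds for all $Q,D>0$, so at most $(Q/p+2)(D/p+2)$ of the points are divisible by $p$. Since $\sum_pp^{-2}<0.46$, the sum of these numbers over $p\le y$ is at most
$$
0.46\,QD+O\bigl((Q+D)\log\log y+y/\log y\bigr).
$$
The lemma follows if $C_1$ is large enough.
\end{proof}

Fix $\ve\in(0,1/2)$. For large $k$ put
$$
T=\log v_k,\qquad \psi=\frac{10}{\ve}\,\Phi(v_k)=\frac{10\,T}{\ve(\log T)^2}.
$$
For each power of two $D\in[\log T,T^\ve]$ put $Q=\psi/D$ and consider the $(Q,D)$-box
\begin{equation}\label{boxes}
Qv_k<q(\bw)\le2Qv_k,\qquad 0\le\theta(\bw)\le D/v_k .
\end{equation}
These boxes are disjoint, and there are $(\ve/\log2+o(1))\log T$ of them. Let $W_k$ be the set of their integer points. Lemma \ref{box} applies to each of the boxes with $y=\psi$, so
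\begin{equation}\label{W}
|W_k|\le30\,T/\log T .
\end{equation}
By (\ref{x}), a point $\bw$ of the box (\ref{boxes}) satisfies
\begin{equation}\label{range}
|x_{k-1}(\bw)|\le D+2Q\le\frac\psi3,\qquad |x_k(\bw)|\le D+\frac{2Q}{a_{k+1}}\le\frac\psi3 .
\end{equation}
Integer points with the same value of $x_j$ differ by a multiple of $\be_j$, and $|\theta_j|>1/(2v_k)$ for $j<k$. Therefore
\begin{equation}\label{fibre}
\text{for $j<k$ the form $x_j$ takes each value at most $3T^\ve$ times on $W_k$.}
\end{equation}

We say that $\eta$ has a \emph{hole at level $k$} if $\bz_k(\eta)+W_k$ contains no primitive point.

\begin{lemma}\label{hole}
{\rm(i)} If $\mu(\alpha,\eta)>60/\ve$, then $\eta$ has a hole at every sufficiently large level.

{\rm(ii)} Let $k$ be large in terms of $\ve$, let $j<k$, and let $\eta$ have a hole at level $k$. Then there are distinct primes $p>\psi$, with product greater than $v_k^6$, each of which divides a point $\bz_k+\bw$ with $\bw\in W_k$ and $x_j(\bz_k+\bw)\ne0$.
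\end{lemma}

\begin{proof}
(i) By (\ref{zk}) and (\ref{boxes}), a point of $\bz_k+W_k$ has $v_k\le q\le3Qv_k$ and $|\delta|\le2D/v_k$. So $q|\delta|\le6\psi\le(60/\ve)\Phi(q)$, and for large $k$ the point is not primitive.

(ii) Apply Lemma \ref{box} with $y=\psi$ to the translates of the boxes (\ref{boxes}) by $\bz_k$. We find at least $(5/\log2+o(1))T/\log T$ points, each divisible by a prime $p>\psi$. By (\ref{fibre}), at least $7T/\log T$ of them have $x_j\ne0$. By (\ref{range}), a prime $p>\psi$ cannot divide two different points of $\bz_k+W_k$. So the primes are distinct, and their product exceeds $\psi^{7T/\log T}>e^{6T}$.
\end{proof}

Thus the congruences attached to a hole are more than enough to determine its position. We shall count holes by counting systems of congruences, with the help of Rankin's trick.

\begin{lemma}\label{rankin}
Let $T$ be any real number which is large in terms of $\ve$, and let $\sigma>0$. Let $\mathcal L$ be a finite set of pairs $(p,c)$, where $p>T^{3/4}$ is prime and $c$ is arbitrary. Suppose that
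$$
\sum_{(p,c)\in\mathcal L}p^{-\sigma}\le T^{1+\ve}.
$$
If $1\le H\le e^{2T}$, then at most $H^\sigma e^{7\ve T}$ subsets of $\mathcal L$ have the product of their first entries not greater than $H$.
\end{lemma}

\begin{proof}
A subset with product $m\le H$ has $s\le3T/\log T$ elements. So it satisfies $1\le(H/m)^\sigma e^{6\ve T}T^{-2\ve s}$. The sum of the right-hand side over all subsets is
$$
H^\sigma e^{6\ve T}\prod_{(p,c)\in\mathcal L}\bigl(1+T^{-2\ve}p^{-\sigma}\bigr)\le H^\sigma\exp\bigl(6\ve T+T^{1-\ve}\bigr),
$$
which gives the required bound.
\end{proof}

We shall also use the fact that $\sum p^{-\sigma}\le2n^{1-\sigma}$ for any $n$ distinct primes and $0<\sigma\le1/2$.

\section{Random partial quotients.}

In this section we prove Theorem \ref{t2}. Put
$$
\ve=10^{-5},\qquad V_k=2^{2^{k+1}},\qquad t_k=\log V_k,
$$
$$
I_k=\{X\in\Z:\ V_k/t_k\le|X|\le V_kt_k^2\}.
$$
Let $\langle X\rangle_p$ be the distance from $X$ to the nearest multiple of $p$. The following two definitions do not depend on $\alpha$.

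Numbers $Y\in I_{k-1}$ and $X\in I_k$ are \emph{linked} if the product of the primes $p>t_k^{3/4}$ with
$$
\langle Y\rangle_p\le t_{k-1},\qquad\langle X\rangle_p\le2t_k^\ve
$$
exceeds $V_k^2$. A number $X\in I_k$ is \emph{special} if $\langle X\rangle_p\le t_k$ for at least $t_k^{1.99}$ primes $p\in[t_k^{1.5},t_k^{2.01}]$.

We need to bound the number of $X$ linked to a given $Y$ by a power of $V_k$ with exponent below $1/2$. Lemma \ref{linked} does this unless $Y$ is special, and Lemma \ref{special} shows that special numbers are rare. In both proofs $k$ is large, $V=V_k$ and $t=t_k=2t_{k-1}$.

\begin{lemma}\label{linked}
For large $k$, a number $Y\in I_{k-1}$ is linked to at most $V_k^{1/2+8\ve}$ numbers $X\in I_k$. If $Y$ is not special, it is linked to at most $V_k^{0.499+8\ve}$ of them.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of primes $p>t^{3/4}$ with $\langle Y\rangle_p\le t/2$. Each of them divides one of the non-zero integers $Y+h$, $|h|\le t/2$. So $|\mathcal A|\ll t^2/\log t$ and $\sum_{p\in\mathcal A}p^{-1/2}=o(t)$. If $Y$ is not special, then at most $t^{1.99}$ elements of $\mathcal A$ are not greater than $(t/2)^{2.01}$, and therefore
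$$
\sum_{p\in\mathcal A}p^{-0.499}\ll t^{1.99\cdot0.501}+t^{2-2.01\cdot0.499}=o(t).
$$
Take $\sigma=1/2$ or $\sigma=0.499$, respectively, and
$$
\mathcal L=\{(p,c):\ p\in\mathcal A,\ c\in\Z,\ |c|\le2t^\ve\},\qquad H=2Vt^2 .
$$
Then $|\mathcal L|\le t^3$, and Lemma \ref{rankin} applies with $t$ in place of $T$.

If $X$ is linked to $Y$, there are pairs $(p_1,c_1),\dots,(p_{s+1},c_{s+1})\in\mathcal L$, $s\ge0$, with distinct primes such that $X\equiv c_i\pmod{p_i}$ and
\begin{equation}\label{stop}
p_1\cdots p_s\le H<p_1\cdots p_{s+1}.
\end{equation}
These pairs determine $X\in I_k$. There are at most $H^\sigma e^{7\ve t}$ choices for the set of the first $s$ pairs and at most $t^3$ choices for the last pair.
\end{proof}

\begin{lemma}\label{special}
For large $k$ there are at most $V_k^{1/3+\ve}$ special numbers in $I_k$.
\end{lemma}

\begin{proof}
Choose a set $\mathcal S$ of special numbers which differ pairwise by more than $t$ and form a proportion at least $1/(t+1)$ of all special numbers. We may assume that $\mathcal S$ is not empty. Let $\mathcal P$ be the set of primes in $[t^{1.5},t^{2.01}]$, so that $t^2\le|\mathcal P|\le t^{2.01}$. Densities below are taken relative to $\mathcal P$.

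For $Y\in\mathcal S$ the set $\mathcal P(Y)=\{p\in\mathcal P:\langle Y\rangle_p\le t\}$ has density at least $t^{-0.02}$. To a triple $(Y_0,Y_1,Y_2)\in\mathcal S^3$ attach the set $\mathcal P(Y_0)\cap\mathcal P(Y_1)\cap\mathcal P(Y_2)$. By H\"older's inequality its mean density is at least $t^{-0.06}$. Put $\kappa=t^{-0.06}/2$ and call a triple good if its set has density at least $\kappa$. There are at least $\kappa|\mathcal S|^3$ good triples.

Put $\lambda=\lfloor t^{1/5}\rfloor$ and consider the map
$$
(Y_0,Y_1,Y_2)\mapsto Y_0+\lambda Y_1+\lambda^2Y_2 .
$$
Suppose that two different triples have the same image, and let $(\Delta_0,\Delta_1,\Delta_2)$ be their difference. Let $l$ be the largest index with $\Delta_l\ne0$. Then $l\ge1$ and $|\Delta_l|>t$. Let $p$ belong to the sets of both triples, and let $d_i$ be the absolutely least residue of $\Delta_i$ modulo $p$. Then $|d_i|\le2t$. The sum $\sum_{i\le l}\lambda^id_i$ is divisible by $p$ and has absolute value at most $6\lambda^2t<p$. So it vanishes, and hence $|d_l|\le4t/\lambda$.

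Thus $p$ divides one of the non-zero integers $\Delta_l-d$, $|d|\le4t/\lambda$. Each of them has $O(t/\log t)$ prime factors in $\mathcal P$. It follows that the intersection of the sets of our two triples has density at most $1/\lambda\le\kappa^2/2$.

Now let $n$ good triples have the same image. The Cauchy--Schwarz inequality, applied to the sum of the indicator functions of their sets, gives
$$
n^2\kappa^2\le n+n^2\kappa^2/2 .
$$
(This is the usual proof of the Johnson bound.) So $n\le2/\kappa^2\le\lambda$. The map takes at most $7\lambda^2Vt^2$ values. Hence $\kappa|\mathcal S|^3\le7\lambda^3Vt^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We have $V_{k-1}\le a_k<2V_{k-1}$. From $\prod_{j=1}^ka_j\le v_k\le\prod_{j=1}^k(a_j+1)$ we get
\begin{equation}\label{vV}
V_k/4\le v_k\le2^kV_k\le t_kV_k .
\end{equation}
So $a_{k+1}=v_k^{1+o(1)}$ and (\ref{class}) holds. The supremum is positive by Theorem \ref{t1}.

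Suppose that $\mu(\alpha,\eta)>6\cdot10^6=60/\ve$. Then $\eta\ne0$, since the convergents show that $\mu(\alpha,0)=0$. By (\ref{vV}) we have $X_k=X_k(\eta)\in I_k$ for all large $k$. By Lemma \ref{hole} and (\ref{range}), the numbers $X_{k-1}$ and $X_k$ are linked for all large $k$. Moreover, (\ref{zk}) gives
$$
\left|\frac{X_k}{X_{k-1}}-\frac{v_k}{v_{k-1}}\right|\le\frac{v_k}{v_{k-1}|X_{k-1}|}\le\frac{2V_{k-1}}{V_{k-1}/t_{k-1}}=t_k ,
$$
and so
\begin{equation}\label{ak}
\left|a_k-X_k/X_{k-1}\right|\le t_k+1 .
\end{equation}

Fix a large $l$. Call a sequence $X_l,X_{l+1},\dots,X_{l+2n}$ of integers $X_k\in I_k$ a chain if consecutive terms are linked. For a fixed chain the events (\ref{ak}), $l<k\le l+2n$, are independent. The $k$-th of them has probability at most $(2t_k+3)/V_{k-1}\le V_k^{-1/2+\ve}$.

Given $X_{k-2}$, we count the continuations $(X_{k-1},X_k)$ separately for non-special and special $X_{k-1}$. By Lemmas \ref{linked} and \ref{special} their number is at most
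$$
V_{k-1}^{1/2+8\ve}\,V_k^{0.499+8\ve}+V_{k-1}^{1/3+\ve}\,V_k^{1/2+8\ve}.
$$
Since $V_{k-1}=V_k^{1/2}$, the product of this number and $(V_{k-1}V_k)^{-1/2+\ve}$ is at most
$$
V_k^{-0.001+14\ve}+V_k^{-1/12+10\ve}\le\frac12 .
$$
Hence the probability that some chain $X_l,\dots,X_{l+2n}$ satisfies all the inequalities (\ref{ak}) is at most $|I_l|\,2^{-n}$. This tends to zero as $n\to\infty$. Taking the union over $l$, we see that with probability $1$ there is no $\eta$ with $\mu(\alpha,\eta)>6\cdot10^6$.
\end{proof}

\section{The dimension for arbitrary $\alpha$.}

In this section we prove Theorem \ref{t3}. Fix $\alpha$, $\ve\in(0,1/2)$, a bounded interval $U$ and a large integer $k_0$. Let $E$ be the set of $\eta\in U$ which have a hole at every level $k\ge k_0$. By Lemma \ref{hole}(i), countably many such sets cover $\{\eta:\mu(\alpha,\eta)>60/\ve\}$. Constants in $\ll$ may depend on $\alpha,\ve,U,k_0$.

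For $1\le i\le k$ let $N(i,k)$ be the least number such that, for every interval $I$ of length $1/v_i$, the set $E\cap I$ can be covered by $N(i,k)$ intervals of length $1/v_k$. Clearly
\begin{equation}\label{sub}
N(i,k)\le N(i,j)\,N(j,k),\qquad i\le j\le k .
\end{equation}

\begin{lemma}\label{cover}
Let $1\le i<k$ and $M=\max_{i\le j<k}v_{j+1}/v_j$. Then
\begin{align}
N(k-1,k)&\ll(v_k/v_{k-1})^{1/2}\,v_k^{8\ve},\label{one}\\
N(i,k)&\ll M\,(v_k/v_i)^{1/2}\,v_k^{8\ve}.\label{many}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $k$ is large, and we use $T,\psi,W_k$ from Section 6. The point $\bz=\bz_k(\eta)$ determines an interval of length $1/v_k$ containing $\eta$. So it is enough to count these points for $\eta\in E\cap I$.

For such a point, $j<k$ and $\bw\in W_k$, we have $|x_j(\bz+\bw)|\le e^{2T}$ by (\ref{x}). Hence, by (\ref{W}), for each possible value $Y$ of $x_j(\bz)$ the set
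$$
\mathcal L_j(Y)=\{(p,\bw):\ p>\psi,\ \bw\in W_k,\ p\mid Y+x_j(\bw),\ Y+x_j(\bw)\ne0\}
$$
has at most $90T^2/(\log T)^2$ elements. Let $1\le H\le e^{2T}$. By Lemma \ref{hole}(ii) there are pairs
\begin{equation}\label{pairs}
(p_1,\bw_1),\dots,(p_{s+1},\bw_{s+1})\in\mathcal L_j(x_j(\bz))
\end{equation}
with distinct primes, such that $p_\nu$ divides $\bz+\bw_\nu$ for each $\nu$ and (\ref{stop}) holds.

To prove (\ref{one}), take $j=k-1$ and $H=2v_k/v_{k-1}$. There are at most two values of $Y=x_{k-1}(\bz)$, and we fix one. The values of $x_k(\bz)$ differ by at most $H$, so the pairs (\ref{pairs}) determine $\bz$. In a pair $(p,\bw)\in\mathcal L_{k-1}(Y)$ the prime $p$ determines $x_{k-1}(\bw)$, by (\ref{range}). So by (\ref{fibre}) each prime occurs in at most $3T^\ve$ pairs, and
$$
\sum_{(p,\bw)\in\mathcal L_{k-1}(Y)}p^{-1/2}\le6T^\ve\,|\mathcal L_{k-1}(Y)|^{1/2}\le T^{1+\ve}.
$$
By Lemma \ref{rankin} there are at most $H^{1/2}e^{7\ve T}$ choices for the set of the first $s$ pairs. There are at most $T^2$ choices for the last pair. This gives (\ref{one}).

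To prove (\ref{many}), choose $j$ with $i\le j<k$ and $v_j\le\sqrt{v_iv_k}\le v_{j+1}$, and take $H=7(v_k/v_i)^{1/2}$. By (\ref{zk}), the difference of two of our points has $|q|\le2v_k$ and $|\theta|\le5/v_i$. By (\ref{x}), this difference satisfies
\begin{equation}\label{diff}
|x_j|\le H,\qquad|x_{j+1}|\le MH .
\end{equation}
The first $s$ pairs in (\ref{pairs}) belong to the set $\mathcal L=\{(p,\bw):\psi<p\le H,\ \bw\in W_k\}$. By (\ref{W}) and Mertens' estimate, $\sum_{\mathcal L}p^{-1}=O(T)$. The product $m=p_1\cdots p_s$ lies in one of $O(T)$ intervals $(h/2,h]$ with $1\le h\le H$. Fix this interval. We determine $\bz$ in four steps.

\begin{enumerate}
\item By Lemma \ref{rankin} with $\sigma=1$, there are at most $he^{7\ve T}$ choices for the set of the first $s$ pairs.
\item Now $\bz$ is known modulo $m$. By (\ref{diff}) there are at most $H/m+1\le4H/h$ choices for $Y=x_j(\bz)$.
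\item There are at most $|\mathcal L_j(Y)|\le T^2$ choices for the last pair.
\item Now $\bz$ is known modulo $mp_{s+1}>H$. By (\ref{diff}) there are at most $M+1$ choices for $x_{j+1}(\bz)$.
\end{enumerate}
Altogether there are $\ll T^3MHe^{7\ve T}$ points, which gives (\ref{many}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix an integer $d\ge1$ and let $k>2^d$. Arrange the numbers $\log(v_{j+1}/v_j)$, $1\le j<k$, in a sequence $b_1\ge b_2\ge\dots$\,. Their sum is at most $\log v_k$. So for some $n\in\{1,2,4,\dots,2^{d-1}\}$
$$
b_n+b_{n+1}+\dots+b_{2n-1}\le\frac{\log v_k}{d}.
$$
Apply (\ref{one}) to the $n-1$ steps $j\to j+1$ which correspond to $b_1,\dots,b_{n-1}$. The other steps form at most $n$ blocks of consecutive steps, and we apply (\ref{many}) to each block. The product of the numbers $M$ over the blocks is at most $\exp(b_n+\dots+b_{2n-1})\le v_k^{1/d}$. We have used Lemma \ref{cover} fewer than $2^d$ times, so by (\ref{sub})
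$$
N(1,k)\ll_d v_k^{1/2+1/d+2^{d+3}\ve}.
$$
Hence $\dim E\le1/2+1/d+2^{d+3}\ve$. The same bound holds for the set $\{\eta:\mu(\alpha,\eta)>60/\ve\}$. For $K>120$ take $\ve=60/K$ and $d=\lfloor\frac12\log_2K\rfloor$. For smaller $K$ the statement is trivial.
\end{proof}

\section{Further upper bounds.}

\begin{proof}[Proof of Theorem \ref{t4}]
For $\eta=0$ we can use the convergents, so let $\eta\ne0$. Take a large $k$ with $a_{k+1}\ge T=\log v_k$. Put $Q=13T/\log T$ and $D=C_1\log\log T$, and consider the box
$$
Qv_k\le q(\bz)\le2Qv_k,\qquad\eta\le\theta(\bz)\le\eta+D/v_k .
$$
Suppose that it contains no primitive point. By Lemma \ref{box} with $y=T$, at least $QD/2$ of its points are divisible by a prime greater than $T$. These primes are distinct, because $x_{k-1}$ and $x_k$ vary on the box by at most $Q+D<T$.

On the other hand, (\ref{xi}) gives $|x_k(\bz)-\eta v_k|\le D+2Q/a_{k+1}\le D+1$ on the box. So $x_k$ takes at most $3D$ integer values there. They are non-zero and at most $e^{2T}$ in absolute value. Together they have at most $6DT/\log T<QD/2$ prime factors greater than $T$, a contradiction.

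Thus the box contains a primitive point. It satisfies $q\ge v_k$ and $q|\delta|\le2QD$, which proves the theorem.
\end{proof}

\begin{remark}\label{cond}
We expect that $\mu(\alpha,\eta)$ is bounded by an absolute constant for all irrational $\alpha$ and all real $\eta$. This would follow from the next hypothesis, which is unproved and is not used elsewhere in the paper. For a fixed number of factors a question of this kind goes back to Erd\H{o}s and Selfridge \cite{es}.

\emph{There is $C$ such that for all large $n$ the product of the integers $n+i$, $|i|\le(\log n)^{2/3}$, has at most $C\log n/\log\log n$ distinct prime factors.}

Indeed, let $\mu(\alpha,\eta)>6K>0$, so that $\eta\ne0$. Use the boxes (\ref{boxes}) with $\psi=K\Phi(v_k)$ and with the powers of two $D\in[T^{1/2},T^{3/5}]$. As in Lemma \ref{hole}, for large $k$ their translates by $\bz_k$ contain no primitive point. By Lemma \ref{box} and (\ref{range}), at least $KT/(20\log T)$ distinct primes divide points of these translates. Each of these primes divides some $X_k+i$ with $|i|\le3T^{3/5}$. Since $\log|X_k|\sim T$, the hypothesis gives $K\le20C$. So it implies $\mu(\alpha,\eta)\le120C$.
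\end{remark}

\end{document}
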